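\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\e{\mathbf{e}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\QM{\mathcal{Q}}
\def\SL{{\rm SL}}
\def\cs{{\rm cs}}
\def\sgn{{\rm sgn}}
\def\reg{{\rm reg}}
\def\ve{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Localization, quasimodularity and the Schur index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schur index of every conformal $\mathcal{N}=2$ gauge theory, and of every theory of class $\mathcal{S}$ with regular untwisted punctures, is a quasimodular form of mixed weight and satisfies a monic modular differential equation. This settles the modularity conjecture of Beem and Rastelli for these theories, in all ranks and genera. The proof localizes an anomaly-free product of theta functions.
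\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Beem and Rastelli conjectured that the Schur index of a four-dimensional $\mathcal{N}=2$ superconformal field theory solves a monic modular differential equation~\cite{BR}. We prove this for the two standard families whose index is given by an explicit formula: gauge theories and theories of class~$\mathcal{S}$.

The setup has a parallel in Berwick-Evans's treatment of the Witten genus~\cite{BE}. There, an integral over a double loop space localizes to a finite-dimensional integral of a renormalized determinant. The determinant depends on an ordering of the Fourier modes, and this dependence is the only obstruction to modularity. We write Schur indices as integrals of such determinants in which the dependence on the ordering cancels.

Our argument has two steps. The first is a localization onto a finite set of points. Anomaly cancellation persists at each stage, and the result is a quasimodular form. This alone does not give a differential equation, because quasimodular forms may have poles at the cusps. The second step supplies the missing inequality between weight and depth.

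\subsection{Prelude: Quasimodular forms and differential equations}

In this paper a \emph{modular form} has integer weight, is invariant under some congruence subgroup, is holomorphic on the upper half plane, and is meromorphic at the cusps. We call it \emph{holomorphic} if it is also holomorphic at the cusps. Let $E_2=1-24q-\cdots$ be the second Eisenstein series. A \emph{quasimodular form of weight $k$ and depth at most $t$} is a sum $\sum_{s\le t}g_sE_2^s$ in which $g_s$ is modular of weight $k-2s$. It is holomorphic if all the $g_s$ are. Let $\QM$ be the ring of finite sums of quasimodular forms of arbitrary weights.

Put $\partial_k=q\frac{d}{dq}-\frac{k}{12}E_2$ and $\partial^{(i)}=\partial_{2i-2}\circ\cdots\circ\partial_2\circ\partial_0$. A \emph{monic modular differential equation} is an equation
\begin{equation}\label{eq:mlde}
\partial^{(o)}f+\sum_{i<o}\phi_i\,\partial^{(i)}f=0
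\end{equation}
in which $\phi_i$ is a holomorphic modular form of weight $2(o-i)$ for $\SL_2(\Z)$.

\begin{prop}\label{prop:mlde}
Let $f$ be a finite sum of quasimodular forms, each with depth at most its weight. Then the functions $f(\gamma\tau)$, $\gamma\in\SL_2(\Z)$, span a finite-dimensional space, and $f$ satisfies a monic modular differential equation.
\end{prop}

\subsection{Results 1: Gauge theories}

Let $G$ be a compact connected semisimple Lie group of rank $r$, with maximal torus $\mathbb{T}$, roots $\Delta$ and Weyl group $W$. Let $V$ be a complex symplectic representation of $G$, with weights $\pm w_1,\d ots,\pm w_h$ counted with multiplicity. The pair $(G,V)$ is \emph{conformal} if
\begin{equation}\label{eq:conformal}
\sum_{j=1}^h w_j^2=\sum_{\alpha\in\Delta}\alpha^2
\end{equation}
as quadratic forms on the Lie algebra of $\mathbb{T}$. Its normalized Schur index is~\cite{GRRY,BR}
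\begin{equation}\label{eq:gauge}
Z_{G,V}=\frac{q^{-c/24}(q;q)^{2r}}{|W|}\int_{\mathbb{T}}
\frac{\prod_{\alpha\in\Delta}(1-\e(\alpha))\,(q\e(\alpha);q)^2}
{\prod_{j=1}^h(q^{1/2}\e(w_j);q)\,(q^{1/2}\e(-w_j);q)},
\end{equation}
where $c=-2\dim G-h$ and the Haar measure has total mass one.

\begin{thm}\label{thm:gauge}
For every conformal pair $(G,V)$ we have $Z_{G,V}=Z_0+\cdots+Z_r$, where $Z_k$ is a quasimodular form of weight $k$ and depth at most $k$.
\end{thm}

Closed formulas were known for particular families. These include $\mathcal{N}=4$ theories with unitary gauge group~\cite{BDF}, and the theories of class $\mathcal{S}$ of type $A_1$ and various theories of low rank~\cite{PP}. The closest earlier work is that of Pan and Peelaers~\cite{PP}, who evaluate integrals~\eqref{eq:gauge} one variable at a time using ellipticity. Goujard--M\"oller~\cite{GM} and Oberdieck--Pixton~\cite{OP} prove quasimodularity of constant terms of elliptic functions with poles along diagonals. Our one-variable residue step is the one used in these papers. We carry it out for an arbitrary arrangement of poles, and we control the depth of the answer.

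\subsection{Results 2: Theories of class $\mathcal{S}$}

Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\h$, weight lattice $P$ and positive roots $\Delta_+$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. A \emph{puncture} is a dominant element $h\in\h$ that is the neutral element of a (possibly zero) $\mathfrak{sl}_2$-triple. Let $r_j(h)$ be the multiplicity in $\g$ of the spin $j$ representation of this triple, and let $d_j(h)$ be the dimension of the $j$-eigenspace of ${\rm ad}(h/2)$. For a dominant weight $\lambda$ with character $\chi_\lambda$, put
$$
\psi_\lambda(h)=\frac{\chi_\lambda(q^{h/2})}{\prod_j(q^{j+1};q)^{r_j(h)}},\qquad
c(h)=12\pr{\rho,h}+d_0(h)-\tfrac12d_{1/2}(h).
$$
Fix a genus $g\geq 0$ and punctures $h_1,\dots,h_n$, where $n\ge0$, and put $p=2g-2+n$. The normalized Schur index is~\cite{GRRY,BSR}
\begin{equation}\label{eq:classS}
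Z_{\g,g,h_\bullet}=q^{-c/24}\sum_{\lambda}\frac{\psi_\lambda(h_1)\cdots\psi_\lambda(h_n)}{\psi_\lambda(2\rho^\vee)^{p}},
\qquad c=\sum_ic(h_i)-p\,c(2\rho^\vee).
\end{equation}
The data are \emph{good} if
\begin{equation}\label{eq:good}
\Big\langle\lambda,\ p\rho^\vee-\tfrac12\sum_ih_i\Big\rangle>0\quad\text{for all dominant }\lambda\ne0.
\end{equation}
The left side is the order in $q$ of the $\lambda$th summand, so~\eqref{eq:good} says exactly that the sum converges as a $q$-series. It forces $p\ge1$.

\begin{thm}\label{thm:S}
For all good data we have $Z_{\g,g,h_\bullet}=Z_0+\cdots+Z_R$, where $R=(g-1)\dim\g+n|\Delta_+|$ and $Z_k$ is a quasimodular form of weight $k$ and depth at most $k$.
\end{thm}

Beem, Singh and Razamat found quasimodular forms of mixed weight in type $A_1$ and in examples of low rank~\cite{BSR}. Theorem~\ref{thm:S} shows that this always happens. Together with Proposition~\ref{prop:mlde}, the two theorems give our main result.

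\begin{cor}\label{cor:BR}
The Schur indices~\eqref{eq:gauge} and~\eqref{eq:classS} satisfy monic modular differential equations.
\end{cor}

\begin{ex}
Take $\g=\mathfrak{sl}_2$, $g=0$ and four punctures $h_i=0$. Then $R=1$ and the index is $q\frac{d}{dq}E_4/(240\eta^{10})$. It has weight $1$ and depth $1$, so both bounds in Theorem~\ref{thm:S} are attained.
\end{ex}

The case without punctures concerns the $q$-analogs of Witten zeta values, whose modular properties were asked about by Milas~\cite{Milas}.

\begin{cor}\label{cor:zeta}
For every simple Lie algebra $\g$ and every $k\ge1$, the series
$$
\sum_{\lambda\ {\rm dominant}}\ \prod_{\alpha\in\Delta_+}
\frac{q^{k\pr{\lambda+\rho,\alpha^\vee}}}{(1-q^{\pr{\lambda+\rho,\alpha^\vee}})^{2k}}
$$
is a sum of holomorphic quasimodular forms of weight at most $2k|\Delta_+|$.
\end{cor}

\subsection{Towards the Higgs branch conjecture}

The Schur index is the supercharacter of a vertex algebra attached to the theory~\cite{BLL}. Beem and Rastelli arrived at their conjecture from a stronger one, which identifies the associated variety of this vertex algebra with the Higgs branch. That would make the algebra quasi-lisse, and characters of quasi-lisse vertex algebras satisfy equations~\eqref{eq:mlde} by a theorem of Arakawa and Kawasetsu~\cite{AK}. This route has been pursued for class $\mathcal{S}$ in genus zero~\cite{Arakawa} and for $\mathcal{N}=4$ theories of type $A$~\cite{AKM}. To our knowledge it is not available for general gauge theories or in general genus.

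Our proof does not use vertex algebras, and it does not prove the stronger conjecture. We also do not treat twisted or irregular punctures. We take~\eqref{eq:gauge} and~\eqref{eq:classS} as the definitions of the indices.

\subsection*{Outline}
Section~\ref{sec:physics} gives a physical picture of the argument; no proof depends on it. In~\S\ref{sec:theta} we collect facts about theta functions and prove Proposition~\ref{prop:mlde}. In~\S\ref{sec:loc} we establish the localization formula and prove Theorem~\ref{thm:gauge}. In~\S\ref{sec:S} we prove Theorem~\ref{thm:S} and Corollary~\ref{cor:zeta}. Appendix~\ref{sec:app} computes a Fourier transform that is needed in genus zero.

\subsection*{Conventions}
We write $\e(x)=\exp(2\pi ix)$, $q=\e(\tau)$, $(a;q)=\prod_{k\ge0}(1-aq^k)$ and $\eta=q^{1/24}(q;q)$. We put $G_2=\pi^2E_2/3$. For $\gamma\in\SL_2(\Z)$ with bottom row $(\gamma_1,\gamma_2)$ we put $j_\gamma=\gamma_1\tau+\gamma_2$, so that
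$$G_2(\gamma\tau)=j_\gamma^2G_2(\tau)-2\pi i\gamma_1j_\gamma.$$
The symbol $[\ve^k]$ extracts a Laurent coefficient. A point of a vector space is \emph{generic} if it avoids a suitable finite set of hyperplanes. A vector $y\in\R^r$ is \emph{irrational} if $1,y_1,\dots,y_r$ are linearly independent over $\Q$.

\section{Motivation from physics: Determinants and anomalies}\label{sec:physics}

Let $T$ be the torus $\C/(\Z+\tau\Z)$. The localization in~\cite{BE} uses a complex vector field on ${\rm Map}(T,X)$ whose eigenvalues on Fourier modes are, up to a constant, the lattice points $\omega\in\Z+\tau\Z$. A line with Chern root $x$ contributes the renormalized determinant
$$
x\prod_{\omega\ne0}\Big(1+\frac{x}{\omega}\Big)=x\exp\Big(-\sum_{k\ge1}\frac{x^{2k}}{2k}\sum_{\omega\neq0}\omega^{-2k}\Big),
$$
in which $\omega$ is paired with $-\omega$. Only the sum with $k=1$ depends on the ordering. With Eisenstein's ordering this sum is $G_2$ and the determinant is a theta function. A ratio of such determinants is modular when the signed sum of the $x^2$ vanishes. For the Witten class this is the condition $p_1=0$.

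The Schur index of a gauge theory also reduces to a theory of chiral fields on a torus~\cite{DF}. The target is now a quotient by $G$, so flat connections take the place of constant maps, and $x$ runs over the roots and the weights of $V$. The signed sum of the $x^2$ is the difference of the two sides of~\eqref{eq:conformal}. Thus conformality is an equivariant version of $p_1=0$, and it makes the determinant an elliptic function of the flat connection.

There is one important difference from~\cite{BE}. The index is an integral over a real cycle of half dimension in the space of flat connections, and $\SL_2(\Z)$ moves this cycle. This is why the answer is only quasimodular. The cycle moves within a finite-dimensional homology group, and this is why there is a differential equation.

\section{Theta functions and quasimodular forms}\label{sec:theta}

\subsection{Theta functions}
For $a,b\in\Q$ define
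$$
\vartheta(x)=(\e(x/2)-\e(-x/2))\frac{(q\e(x);q)(q\e(-x);q)}{(q;q)^2},\qquad
\theta_{a,b}(x)=\e\big(bx+\tfrac12b^2\tau\big)\vartheta(x+a+b\tau).
$$
The zeros of $\vartheta$ are simple and form the lattice $\Z+\tau\Z$, and $\vartheta'(0)=2\pi i$. For $\alpha,\beta\in\Q$ the definition gives
\begin{equation}\label{eq:shift}
\theta_{a,b}(x+\alpha+\beta\tau)=\e(b\alpha)\,\e\big(-\beta x-\tfrac12\beta^2\tau\big)\,\theta_{a+\alpha,b+\beta}(x).
\end{equation}
If $\alpha,\beta\in\Z$, then $\theta_{a+\alpha,b+\beta}=(-1)^{\alpha+\beta}\e(-a\beta)\theta_{a,b}$. In particular $\theta_{a,b}=\pm\vartheta$ when $a,b\in\Z$.

We use two classical facts. First, for $\gamma$ in a principal congruence subgroup depending on $(a,b)$,
\begin{equation}\label{eq:modular}
\theta_{a,b}(\gamma\tau,x/j_\gamma)=j_\gamma^{-1}\,\e(\gamma_1x^2/2j_\gamma)\,\theta_{a,b}(\tau,x).
\end{equation}
Second, near $x=0$,
\begin{equation}\label{eq:expand}
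\theta_{a,b}(x)=U\exp\Big(-\tfrac12G_2x^2+\sum_{k\ge1}g_kx^k\Big),
\end{equation}
where $g_k$ is a holomorphic modular form of weight $k$. Here $U=\pm2\pi ix$ if $a,b\in\Z$. Otherwise $U$ is a nowhere vanishing modular form of weight $-1$. Indeed, $U$ is then a constant multiple of a Klein form, $g_1$ is an Eisenstein series of weight one, and the other $g_k$ are multiples of values of $\wp$ and its derivatives at $a+b\tau$; see~\cite[Chapter~2]{KL}. It follows that $[x^k]\theta_{a,b}^{\pm1}$ is quasimodular of weight $k\mp1$.

We also use that $\eta^2$ and $\mathfrak{f}=\eta(\tau/2)/\eta(\tau)=q^{-1/48}(q^{1/2};q)$ are nowhere vanishing modular forms, of weights $1$ and $0$.

\subsection{Weight minus depth}
For $f\in\QM$ there is a finite expansion
$$
f(-1/\tau)=\sum_{s\in\Z}\tau^sf_s(\tau)
$$
in which the $f_s$ are Laurent series in some $q^{1/N}$. It is unique because the $f_s$ are periodic.

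\begin{defn}
Let $\delta(f)$ be the least $s$ with $f_s\ne0$, and let $\delta(0)=\infty$.
\end{defn}

Clearly $\delta(ff')\geq\delta(f)+\delta(f')$ and $\delta(f+f')\ge\min(\delta(f),\delta(f'))$.

\begin{lem}\label{lem:delta}
Write $f=\sum g_{l,t}G_2^t$, where the pairs $(l,t)$ are distinct and $g_{l,t}$ is a nonzero modular form of weight $l$.
\begin{enumerate}
\item We have $\delta(f)=\min(l+t)$. Hence $\delta(f)\ge0$ if and only if $f$ is a sum of quasimodular forms with depth at most their weight.
\item We have $\delta(f)\ge0$ if and only if the functions $f(\gamma\tau)$, $\gamma\in\SL_2(\Z)$, span a finite-dimensional space.
\end{enumerate}
\end{lem}

\begin{proof}
For every $\gamma$,
\begin{equation}\label{eq:transform}
f(\gamma\tau)=\sum j_\gamma^{\,l+t}\,(g_{l,t}|_l\gamma)\,(j_\gamma G_2-2\pi i\gamma_1)^t.
\end{equation}
Take $\gamma\tau=-1/\tau$ and $s=\min(l+t)$. No power below $\tau^s$ occurs. The coefficient of $\tau^s$ is a sum of nonzero modular forms of distinct weights, so it is not zero. The term $g_{l,t}G_2^t$ has weight $l+2t$ and depth $t$, and (1) follows.

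Suppose $\delta(f)\ge0$. Then~\eqref{eq:transform} is a polynomial in $\tau$ and $G_2$ of bounded degree, with coefficients in the span of the finitely many forms $g_{l,t}|_l\gamma$. So the span of the $f(\gamma\tau)$ is finite-dimensional.

Conversely, suppose that this span is finite-dimensional. Then there is a nontrivial relation among the functions $f(-1/(\tau+Nk))$, $k\in\Z$, say
$$\sum_kc_k\sum_s(\tau+Nk)^sf_s(\tau)=0.$$
Replacing $\tau$ by its translates under $N\Z$ shows that the rational function $X\mapsto\sum_kc_k\sum_s(X+Nk)^sf_s(\tau)$ has infinitely many zeros, so it vanishes. Its polar part at a point $X=-Nk$ with $c_k\ne0$ gives $f_s=0$ for $s<0$.
\end{proof}

The next proof is the usual Wronskian argument for vector-valued modular forms; compare~\cite{MM}.

\begin{proof}[Proof of Proposition~\ref{prop:mlde}]
The span of the $f(\gamma\tau)$ is finite-dimensional by Lemma~\ref{lem:delta}. We may assume $f\neq0$. Let $F$ be a column vector whose $d$ entries form a basis of the span. Then $F(\gamma\tau)=\varrho(\gamma)F(\tau)$ for a representation $\varrho$ of $\SL_2(\Z)$, and $\partial^{(i)}F$ transforms under $\varrho$ with weight $2i$. By~\eqref{eq:transform}, the entries of $F$ are polynomials in $\tau$ whose coefficients lie in $q^{-C}\C[[q^{1/N}]]$ for some integers $C$ and $N$. The same holds, with the same $C$, throughout the graded module
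$$
\mathcal{N}=\sum_{i\ge0}M\cdot\partial^{(i)}F,\qquad M=\C[E_4,E_6].
$$

The Wronskian $\mathcal{W}=\det(F,\partial^{(1)}F,\dots,\partial^{(d-1)}F)$ is nonzero. For $F'\in\mathcal{N}$, let $\mathcal{W}_i(F')$ be this determinant with its $i$th column replaced by $F'$. For homogeneous $F'$ all these determinants transform with the character $\det\varrho$, whose order divides $12$. Therefore
$$
F'\mapsto\big(\eta^{24(12dC+1)}\,\mathcal{W}^{11}\,\mathcal{W}_i(F')\big)_{i=1}^d
$$
is an $M$-linear map $\mathcal{N}\to M^d$. It is injective by Cramer's rule. As $M$ is noetherian, $\mathcal{N}$ is finitely generated. So some $\partial^{(o)}F$ is an $M$-linear combination of the $\partial^{(i)}F$ with $i<o$. Taking the part of weight $2o$ gives an equation~\eqref{eq:mlde} for every entry of $F$, and hence for $f$.
\end{proof}

\subsection{The Kronecker function}
Put
$$
\varphi_{a,b}(x,u)=\frac{\theta_{a,b}(x+u)}{\theta_{a,b}(x)\vartheta(u)},\qquad \cs(u)=\frac{1}{\e(u/2)-\e(-u/2)}.
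$$
By~\eqref{eq:shift}, for $\beta\in\Q$ we have
\begin{equation}\label{eq:phishift}
\varphi_{a,b}(x+\beta\tau,u)=\e(-\beta u)\,\varphi_{a,b+\beta}(x,u).
\end{equation}
Kronecker's Fourier expansion (see~\cite[\S3]{Zagier}) reads
\begin{equation}\label{eq:kronecker}
\varphi_{0,1/2}(x,u)=\sum_{k\in\Z}\e(kx)\,\cs(u+k\tau),\qquad |{\rm Im}\,x|<\tfrac12{\rm Im}\,\tau .
\end{equation}

\begin{lem}\label{lem:phi}
The coefficient of $x^lu^k$ in $\varphi_{a,b}$ vanishes unless $k\ge-1$. It is a holomorphic quasimodular form of weight $l+k+1$ with $\delta\ge l$.
\end{lem}

\begin{proof}
By~\eqref{eq:expand}, $\varphi_{a,b}$ is $\exp(-G_2xu)$ times a Laurent series with a simple pole in $u$. The coefficient of $x^lu^k$ in that series is a holomorphic modular form of weight $l+k+1$. So the coefficient of $x^lu^k$ in $\varphi_{a,b}$ has weight $l+k+1$ and depth at most $k+1$.
\end{proof}

\section{Localization and the index of a gauge theory}\label{sec:loc}

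\subsection{The localization formula}

\begin{defn}
A \emph{theta product} on $\C^r$ is a function
$$
F(z)=\prod_{j\in J}\theta_{a_j,b_j}(\pr{\lambda_j,z}+m_j)^{\sigma_j},\qquad \lambda_j\in\Q^r,\quad \sigma_j=\pm1,
$$
where $J$ is finite and the \emph{masses} $m_j$ are linear forms on a complex vector space of parameters $m$. Let $J_-=\{j\mid\sigma_j=-1\}$ and $\nu=\sum_j\sigma_jm_j\lambda_j\in\C^r$. We call $F$ \emph{anomaly-free} if $\sum_j\sigma_j\lambda_j\otimes\lambda_j=0$. We say that it has \emph{enough masses} if the $m_j$ with $j\in J_-$ are linearly independent and $m\mapsto\nu$ is surjective.
\end{defn}

Let $F$ be anomaly-free. For $\alpha,\beta\in\Q^r$, let $F^{\alpha,\beta}$ be the theta product with characteristics $(a_j+\pr{\lambda_j,\alpha},b_j+\pr{\lambda_j,\beta})$. Apply~\eqref{eq:shift} to every factor. The exponents that involve $z$ or $\tau$ cancel, and we get
\begin{equation}\label{eq:translate}
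F(z+\alpha+\beta\tau)=\zeta\,\e(-\pr{\nu,\beta})\,F^{\alpha,\beta}(z)
\end{equation}
for a root of unity $\zeta$. For a sufficiently divisible integer $K$ and $\alpha,\beta\in K\Z^r$, we have $\zeta=1$ and $F^{\alpha,\beta}=F$. If $F$ has no poles on $\R^r+\tau y$, we write $\pr{F}_y$ for the mean of $F(x+\tau y)$ over $x\in\R^r/K\Z^r$.

A \emph{basis} is a subset $B\subset J_-$ such that $(\lambda_j)_{j\in B}$ is a basis of $\Q^r$. It determines a point $z_B$, linear in $m$, by the equations $\pr{\lambda_j,z_B}+m_j=0$ for $j\in B$. A \emph{vertex} is a triple $v=(B,\alpha,\beta)$ such that the factors of $F^{\alpha,\beta}$ indexed by $B$ have integer characteristics. Let $F_v$ be the product of the other factors of $F^{\alpha,\beta}$, evaluated at $z_B$.

\begin{prop}\label{prop:loc}
Let $F$ be an anomaly-free theta product with enough masses, and let $y$ be irrational. There is a finite list of vertices $v$ such that, for each $\tau$ and all sufficiently small generic $m$,
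\begin{equation}\label{eq:loc}
\pr{F}_y=\sum_vR_v(\nu)\,F_v,\qquad R_v(\nu)=\frac{C_v\,\e(\pr{\nu,k_{v,0}})}{\prod_{i=1}^r\big(1-\e(\pr{\nu,k_{v,i}})\big)}.
\end{equation}
Here $C_v\in\C$, $k_{v,i}\in\Q^r$, and $k_{v,i}\neq0$ for $i\ge1$. The list and these constants do not depend on $\tau$ or $m$.
\end{prop}

\begin{proof}
Since $y$ is irrational, $F$ has no poles on $\R^r+\tau y$ for small generic $m$. We use induction on $r$, the case $r=0$ being trivial.

Write $z=(z_1,z')$ and $\lambda_j=(\lambda_{j1},\lambda_j')$, and fix $z'\in\R^{r-1}+\tau y'$. Consider the cylinder
$$\{z_1=x_1+\tau t\mid x_1\in\R/K\Z,\ y_1\le t\le y_1+K\}.$$
By~\eqref{eq:translate} and the residue theorem, the mean of $F$ over its lower boundary is
\begin{equation}\label{eq:strip}
\frac{2\pi i}{K(1-\e(-K\nu_1))}\sum{\rm Res}_{z_1}F,
\end{equation}
where the sum is over the poles in the cylinder. The denominator is nonzero for small generic $m$ because $m\mapsto\nu$ is surjective.

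The possible poles are the points
$$
z_1=\alpha_1+\beta_1\tau-(\pr{\lambda_j',z'}+m_j)/\lambda_{j1},
$$
where $j\in J_-$, $\lambda_{j1}\ne0$, and $\alpha_1,\beta_1\in\Q$ satisfy $a_j+\lambda_{j1}\alpha_1\in\Z$ and $b_j+\lambda_{j1}\beta_1\in\Z$. The $t$-coordinate of such a point is $\beta_1-\pr{\lambda_j',y'}/\lambda_{j1}+O(m)$. As $y$ is irrational, those in the cylinder are indexed by a finite set of triples $(j,\alpha_1\bmod K,\beta_1)$ that does not depend on $z'$, $\tau$ or the small parameter $m$.

These points are distinct. Indeed, if two of them have different pairs $(\beta_1,\lambda_j'/\lambda_{j1})$, then their $t$-coordinates differ. If the pairs agree and the indices $j$ differ, then the points differ by a rational number plus a small generic value of a nonzero linear form in $m$. So the poles are at most simple.

Fix a triple $(j,\alpha_1,\beta_1)$ and translate $z_1$ by $\alpha_1+\beta_1\tau$. By~\eqref{eq:translate} this produces the factor $\zeta\,\e(-\nu_1\beta_1)$, and it turns the $j$th theta function into $\pm\vartheta$. The residue is therefore a constant times $\e(-\nu_1\beta_1)F'(z')$, where $F'$ is the product of the remaining translated factors restricted to the hyperplane $\pr{\lambda_j,z}+m_j=0$.

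Parametrize this hyperplane by $z=\iota(z')-(m_j/\lambda_{j1},0)$, with $\iota$ linear. Then $F'$ is a theta product with vectors $\iota^*\lambda_k$ and masses $m_k-\lambda_{k1}m_j/\lambda_{j1}$, for $k\ne j$. It is anomaly-free because $\iota^*\lambda_j=0$. Its vector $\nu'$ is
$$
\nu'=\iota^*\nu-\frac{m_j}{\lambda_{j1}}\,\iota^*\sum_{k\in J}\sigma_k\lambda_{k1}\lambda_k=\iota^*\nu,
$$
again because $F$ is anomaly-free. Thus $F'$ has enough masses. Now take the mean of~\eqref{eq:strip} over $z'$ and apply the inductive hypothesis to each $F'$. Adjoining $j$ to a vertex of $F'$ gives a vertex of $F$ with the same value $F_v$, and~\eqref{eq:loc} follows.
\end{proof}

Separating poles by generic masses is a familiar device in residue computations of elliptic genera~\cite{BEHT}. Here the masses also make the multiplier in~\eqref{eq:strip} nontrivial. They need not correspond to symmetries of any theory.

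\subsection{Removing the masses}

\begin{thm}\label{thm:mean}
Let $F$ be an anomaly-free theta product on $\C^r$ with all masses zero. Suppose that the $\lambda_j$ span $\Q^r$ and that $b_j\notin\Z$ for $j\in J_-$. Put $w=-\sum_j\sigma_j$. Then
$$f=\eta^{2(r-w)}\pr{F}_0$$
is a sum of quasimodular forms of weights $0,\dots,r$, each with depth at most its weight.
\end{thm}

\begin{proof}
Give every factor an independent mass. The resulting product $F_m$ has enough masses. Since $b_j\notin\Z$ for $j\in J_-$, the mean $\pr{F_m}_y$ is holomorphic in $m$ near $0$, and by Cauchy's theorem it does not depend on $y$ near $0$. Choose $y$ small and irrational, and put $m=\ve m^0$ with $m^0$ generic. By Proposition~\ref{prop:loc},
$$\pr{F}_0=\sum_v[\ve^0]\,R_vF_v.$$
The factor $R_v$ has constant Laurent coefficients and a pole of order at most $r$. By~\eqref{eq:expand}, $[\ve^k]F_v$ is quasimodular of weight $w-r+k$. Only finitely many $k$ contribute, all at most $r$. Hence $f\in\QM$, with weights at most $r$.

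By Lemma~\ref{lem:delta}, it remains to show that the $f(\gamma\tau)$ span a finite-dimensional space. It suffices to do so for $\gamma$ in a subgroup of finite index. By~\eqref{eq:translate}, $F$ is a meromorphic function on $\C^r/K(\Z+\tau\Z)^r$. The coordinates $z=x+\tau y$ identify this torus with $(\R/K\Z)^{2r}$. The zeros of the denominators of $F$ then form the set
$$
\bigcup_{j\in J_-}\{\pr{\lambda_j,x}+a_j\in\Z,\ \pr{\lambda_j,y}+b_j\in\Z\},
$$
which does not depend on $\tau$. Its complement $Y$ has finite-dimensional homology. On $Y$ we have the closed $r$-forms
$$
\Omega_\tau=K^{-r}\eta^{2(r-w)}F(\tau,z)\,dz_1\wedge\cdots\wedge dz_r,
$$
and $f(\tau)$ is the integral of $\Omega_\tau$ over the cycle $C=\{y=0\}$.

Let $\gamma$ lie in a sufficiently small principal congruence subgroup. Since $F$ is anomaly-free, \eqref{eq:modular} gives $F(\gamma\tau,z)=j_\gamma^wF(\tau,j_\gamma z)$. The map $z\mapsto j_\gamma z$ from the torus at $\gamma\tau$ to the torus at $\tau$ is, in the coordinates $(x,y)$, a linear automorphism $L_\gamma$ that does not depend on $\tau$. It preserves $Y$, by~\eqref{eq:modular}. The factor $\eta^{2(r-w)}$ has weight $r-w$, so $\Omega_{\gamma\tau}=L_\gamma^*\Omega_\tau$. Therefore
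$$f(\gamma\tau)=\int_{L_\gamma C}\Omega_\tau.$$
All these functions lie in the image of $H_r(Y;\C)$ under the period map, and that image is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
The product formula for $\vartheta$ gives
\begin{align*}
\prod_\pm(1-\e(\pm x))(q\e(\pm x);q)^2&=(q;q)^4\,\vartheta(x)\vartheta(-x),\\
(q^{1/2}\e(x);q)(q^{1/2}\e(-x);q)&=-q^{1/24}\eta^2\,\theta_{0,1/2}(x).
\end{align*}
Identify $\mathbb{T}$ with $\R^r/\Z^r$. Then~\eqref{eq:gauge} becomes
$$
Z_{G,V}=\frac{(-1)^h}{|W|}\,\eta^{2(\dim G-h)}\pr{F}_0,\qquad
F(z)=\frac{\prod_{\alpha\in\Delta}\vartheta(\pr{\alpha,z})}{\prod_{j=1}^h\theta_{0,1/2}(\pr{w_j,z})}.
$$
Condition~\eqref{eq:conformal} says that $F$ is anomaly-free, and the roots span. We have $w=h-|\Delta|$, so $r-w=\dim G-h$. Now apply Theorem~\ref{thm:mean}.
\end{proof}

\section{Lattice sums and the index in class $\mathcal{S}$}\label{sec:S}

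Fix good data $(\g,g,h_1,\dots,h_n)$.

\subsection{The index as a lattice sum}
For $\mu\in P$ and $x\in\h$ put $A_\mu(x)=\sum_{w\in W}\sgn(w)\e(\pr{w\mu,x})$. Let $X$ be the list consisting of $p$ copies of each positive coroot. Let $P_\reg$ be the set of regular weights, namely those with $\pr{\mu,\alpha}\ne0$ for all $\alpha\in X$. Put $\ell_i=(d_0(h_i)-r)/2$ and $\ell=\sum_i\ell_i$. Choose a generic tuple $(z_1,\dots,z_n)$ in $\h_\R^n$, and define
\begin{equation}\label{eq:S}
S(\tau)=\sum_{\mu\in P_\reg}\ \prod_{i=1}^n[\ve^{\ell_i}]A_\mu(\ve z_i+\tau h_i/2)\ \prod_{\alpha\in X}\cs(\tau\pr{\mu,\alpha}).
\end{equation}

\begin{lem}\label{lem:reduce}
The function $A_\mu(\ve z_i+\tau h_i/2)$ is $O(\ve^{\ell_i})$. The index $Z_{\g,g,h_\bullet}$ is the product of $S$ and a modular form of weight $r(g-1)-\ell$.
\end{lem}

\begin{proof}
Let $h$ be a puncture. Since $r_j=d_j-d_{j+1}$, collecting powers of $1-q^k$ gives
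$$
\prod_j(q^{j+1};q)^{-r_j}=(q;q)^{-d_0}(q^{1/2};q)^{-d_{1/2}}\prod_{k>0}(1-q^k)^{d_k},
$$
where $k$ runs over $\frac12\Z$. For regular $z$, the Weyl denominator formula shows that the leading term of $A_\rho(\ve z+\tau h/2)$ in $\ve$ is a nonzero constant times
$$
\ve^{(d_0-r)/2}\,q^{-\pr{\rho,h}/2}\prod_{k>0}(1-q^k)^{d_k}.
$$
The Weyl character formula $\chi_\lambda=A_{\lambda+\rho}/A_\rho$ now gives the first claim. It also gives
$$
q^{-c(h)/24}\psi_\lambda(h)={\rm const}\cdot\eta^{-d_0}\,\mathfrak{f}^{-d_{1/2}}\,[\ve^{(d_0-r)/2}]A_{\lambda+\rho}(\ve z+\tau h/2),
$$
with a constant that does not depend on $\lambda$ or $\tau$.

For $h=2\rho^\vee$ we have $d_0=r$ and $d_{1/2}=0$. The denominator formula for the dual root system gives $A_\mu(\tau\rho^\vee)^{-p}=\prod_{\alpha\in X}\cs(\tau\pr{\mu,\alpha})$. The summand of~\eqref{eq:S} is $W$-invariant because $n+p$ is even, so $S$ is $|W|$ times the sum over $\mu=\lambda+\rho$ with $\lambda$ dominant. Thus $Z_{\g,g,h_\bullet}$ is $S$ times a constant, a power of $\mathfrak{f}$, and $\eta^{pr-nr-2\ell}=\eta^{2(r(g-1)-\ell)}$.
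\end{proof}

Let $\Pi=\{\sum_{\alpha\in X}t_\alpha\alpha\mid |t_\alpha|<\frac12\}\subset\h_\R$. This is the open convex set with support function $\frac12\sum_X|\pr{\mu,\alpha}|=p\pr{\mu^+,\rho^\vee}$, where $\mu^+$ is the dominant element of $W\mu$. For $w=(w_1,\dots,w_n)\in W^n$ put
$$
\xi_w=\tfrac12\sum_iw_ih_i,\qquad z_w=\sum_iw_iz_i .
$$
For $\mu\neq0$, condition~\eqref{eq:good} gives $\pr{\mu,\xi_w}\le\pr{\mu^+,\frac12\sum h_i}<p\pr{\mu^+,\rho^\vee}$. Hence $\xi_w\in\Pi$.

\subsection{Localizing the lattice sum}
We write $S$ in terms of means over a torus and apply Proposition~\ref{prop:loc}. This is an elliptic analog of Szenes's evaluation of Witten zeta values~\cite{Szenes}.

\begin{prop}\label{prop:S}
The function $S$ is a sum of holomorphic quasimodular forms of weight at most $\ell+|X|$, and $\delta(S)\ge\ell$.
\end{prop}

\begin{proof}
For $x\in\h_\R+\tau\Pi$ and small $u=(u_\alpha)\in(\C^\times)^X$, the series
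$$
L(x,u)=\sum_{\mu\in P}\e(\pr{\mu,x})\prod_{\alpha\in X}\cs(u_\alpha+\tau\pr{\mu,\alpha})
$$
converges geometrically. Let $L_\reg(x)$ be the same sum over $P_\reg$, with $u=0$. By Lemma~\ref{lem:reduce},
\begin{equation}\label{eq:SfromL}
S=\sum_{w\in W^n}\sgn(w)\,[\ve^\ell]L_\reg(\ve z_w+\tau\xi_w).
\end{equation}
When $n=0$ there is one term, in which $\xi_w=0$ and we take $z_w$ to be any generic vector.

\emph{Step 1: a formula for $L$.} Let $\mathfrak{k}$ be the kernel of the map $\R^X\to\h_\R$, $k\mapsto\sum k_\alpha\alpha$. It is a rational subspace of dimension $|X|-r$. For small $s\in\C^X$ put $x=\sum s_\alpha\alpha$. We claim that
\begin{equation}\label{eq:Lmean}
L(x,u)=\text{the mean over }k\in\mathfrak{k}\text{ of }\prod_{\alpha\in X}\varphi_{0,1/2}(k_\alpha+s_\alpha,u_\alpha).
\end{equation}
To see this, expand each factor by~\eqref{eq:kronecker}. The Fourier modes that survive the mean are the integer vectors orthogonal to $\mathfrak{k}$. They have the form $(\pr{\mu,\alpha})_{\alpha\in X}$, and $\mu$ runs over $P$ because $X$ contains the simple coroots.

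Apart from the factor $\prod\vartheta(u_\alpha)^{-1}$, the integrand in~\eqref{eq:Lmean} is a theta product on $\mathfrak{k}\otimes\C$. Its denominators have masses $s_\alpha$ and its numerators have masses $s_\alpha+u_\alpha$. It is anomaly-free, and $\nu$ is the restriction of $\sum u_\alpha k_\alpha$ to $\mathfrak{k}$. So it has enough masses. By Cauchy's theorem we may move the contour by a small irrational $y$ and apply Proposition~\ref{prop:loc}.

A subset $B\subset X$ is a basis for this theta product exactly when $X\setminus B$ is a basis of $\h$. At a vertex $v$, the numerator indexed by $\alpha\in B$ equals $\pm\vartheta(u_\alpha)$. For $\alpha\notin B$, the argument $k_\alpha+s_\alpha$ equals the coordinate $x_\alpha$ of $x$ in the basis $X_v=X\setminus B$. Therefore
\begin{equation}\label{eq:Lformula}
L(x,u)=\sum_vR_v(u)\prod_{\alpha\in X_v}\varphi_{a_{v\alpha},b_{v\alpha}}(x_\alpha,u_\alpha).
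\end{equation}
Here $R_v$ does not depend on $\tau$ or $x$. Near $u=0$ it is a holomorphic function divided by a product of $|X|-r$ nonzero linear forms. By analytic continuation, \eqref{eq:Lformula} is an identity of meromorphic functions for all $x\in\h_\R+\tau\Pi$.

\emph{Step 2: removing $u$.} The function $\cs$ is odd, so its mean over a small circle about $0$ is zero. Hence $L_\reg(x)$ is the mean of $L(x,u)$ over any small torus $\{|u_\alpha|=\varrho_\alpha\}$. Choose rapidly decreasing radii, so that the linear forms in the denominators of the $R_v$ do not vanish on this torus.

The mean of $R_v(u)\prod u_\alpha^{e_\alpha}$ is a constant. It is unchanged when all the radii are scaled down by a common factor, so it vanishes if $\sum e_\alpha>|X|-r$. Expanding~\eqref{eq:Lformula} in $u$, we see that $L_\reg(x)$ is a finite linear combination, with constant coefficients, of products
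\begin{equation}\label{eq:products}
\prod_{\alpha\in X_v}[u^{e_\alpha}]\varphi_{a_{v\alpha},b_{v\alpha}}(x_\alpha,u),\qquad e_\alpha\ge-1,\quad\sum e_\alpha\le|X|-r .
\end{equation}

\emph{Step 3: removing $x$.} Put $x=\ve z_w+\tau\xi_w$. The vector $\xi_w$ is rational. By~\eqref{eq:phishift}, each product~\eqref{eq:products} becomes a linear combination of products of the same kind, with new characteristics, evaluated at $x=\ve z_w$. The coordinates of $z_w$ in each basis $X_v$ are nonzero by genericity. By Lemma~\ref{lem:phi}, the coefficient of $\ve^\ell$ in such a product is a holomorphic quasimodular form of weight $\ell+\sum e_\alpha+r\le\ell+|X|$, with $\delta\ge\ell$. Now use~\eqref{eq:SfromL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
Take $n=0$ and $g=k+1$. These data are good, $\ell=0$, and $|X|=2k|\Delta_+|$. The series in the statement is $S/|W|$, so Proposition~\ref{prop:S} applies.
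\end{proof}

\subsection{Genus zero}
When $g=0$ the bound $\delta(S)\geq\ell$ falls short by $r$. We recover the difference from a cancellation along the walls of the Weyl chambers.

\begin{prop}\label{prop:zero}
If $g=0$, then $\delta(S)\ge\ell+r$.
\end{prop}

\begin{proof}
For $\zeta\in\h^*$ define
$$
B_i(\zeta)=\sum_{w\in W}\sgn(w)\frac{(2\pi i\pr{w\zeta,z_i})^{\ell_i}}{\ell_i!}\,e^{-\pi\pr{w\zeta,h_i}},\qquad
H(\zeta)=\prod_{i=1}^nB_i(\zeta)\prod_{\alpha\in X}\cs(i\pr{\zeta,\alpha}).
$$
At $\tau=it$, the summand of~\eqref{eq:S} is $t^{-\ell}H(t\mu)$. Each $B_i$ is entire and anti-invariant under $W$, so it vanishes on every wall. The product of the factors $\cs$ has a pole of order $p$ on each wall, and $n=p+2$. So $H$ is holomorphic on a tube around $\h_\R^*$ and vanishes on the walls.

Expanding the $B_i$ writes $H$ as a finite sum of polynomials times the functions
$$
\Psi_w(\zeta)=e^{-2\pi\pr{\zeta,\xi_w}}\prod_{\alpha\in X}\cs(i\pr{\zeta,\alpha}),\qquad w\in W^n.
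$$
Since $\xi_w\in\Pi$, each $\Psi_w$ decays exponentially in ${\rm Re}\,\zeta$ at any fixed positive distance from its poles. By the maximum principle, $H$ decays exponentially on a smaller tube. Identify $P$ with $\Z^r$. The Fourier transform $\widehat H(\kappa)=\int_{\R^r}H(\zeta)\e(-\pr{\kappa,\zeta})\,d\zeta$ is then real analytic and decays exponentially. Poisson summation with $t=1/s$ gives
\begin{equation}\label{eq:poisson}
S(i/s)=s^{\ell}\sum_{\mu\in P}H(\mu/s)=s^{\ell+r}\sum_{\kappa\in\Z^r}\widehat H(s\kappa).
\end{equation}

Move the contour defining $\widehat H$ to $\R^r+iy$, with $y$ small and irrational. Lemma~\ref{lem:app} applies to each $\Psi_w$, and multiplying by a polynomial in $\zeta$ amounts to differentiating in $\kappa$. So for generic $\kappa$, the function $\widehat H(\kappa)$ is a finite sum of terms of the form~\eqref{eq:app}. Now let $\kappa\in\Z^r$ be arbitrary and let $\kappa'$ be generic. Then $\widehat H(s\kappa)=[\ve^0]\widehat H(s\kappa+\ve\kappa')$, and we may extract this coefficient term by term. It follows that $\widehat H(s\kappa)$ is a polynomial in $s$ whose coefficients are rational functions of $e^{-2\pi s/K}$, for some integer $K$.

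Fix $C>0$. By exponential decay, the terms of the last sum in~\eqref{eq:poisson} with $\kappa$ outside a finite set contribute $O(e^{-Cs})$ as $s\to\infty$. Therefore
$$
S(i/s)=s^{\ell+r}\Big(\sum_{c}P_c(s)e^{-cs}+O(e^{-Cs})\Big),
$$
where the sum is finite and the $P_c$ are polynomials. On the other hand, $S\in\QM$ gives $S(i/s)=\sum_k(is)^kS_k(is)$, where each $S_k(is)$ is a convergent Laurent series in some $e^{-2\pi s/N}$. The functions $s^ke^{-cs}$ form an asymptotic scale, and $C$ is arbitrary. Comparing the two expansions gives $S_k=0$ for $k<\ell+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Write $Z=Z_{\g,g,h_\bullet}$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:S}, $Z$ lies in $\QM$ and has weights at most
$$
r(g-1)+|X|=r(g-1)+(2g-2+n)|\Delta_+|=R.
$$
Moreover $\delta(Z)\ge r(g-1)-\ell+\delta(S)$. This is nonnegative by Proposition~\ref{prop:S} when $g\ge1$, and by Proposition~\ref{prop:zero} when $g=0$. By Lemma~\ref{lem:delta}, each homogeneous component of $Z$ has depth at most its weight. In particular no negative weights occur.
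\end{proof}

\appendix
\section{A Fourier transform}\label{sec:app}

The following is a trigonometric version of Proposition~\ref{prop:loc}. Call a meromorphic function $\Psi$ on $\C^r$ \emph{admissible} if it has three properties.
\begin{enumerate}
\item It is periodic under $iK\Z^r$ for some positive integer $K$.
\item Its poles lie on finitely many families of hyperplanes $\pr{\lambda,\zeta}\in i(b+\Z)$, with $0\neq\lambda\in\Q^r$ and $b\in\Q$.
\item There is $c>0$ such that $\Psi=O(e^{-c|{\rm Re}\,\zeta|})$ at any fixed positive distance from these hyperplanes.
\end{enumerate}

\begin{lem}\label{lem:app}
Let $\Psi$ be admissible and let $y$ be irrational. For generic $\kappa\in\R^r$, the integral $\int_{\R^r+iy}\Psi(\zeta)\e(-\pr{\kappa,\zeta})\,d\zeta$ is a finite sum of terms
\begin{equation}\label{eq:app}
\frac{P(\kappa)\,e^{2\pi\pr{\kappa,k_0}}}{\prod_{i\geq1}(1-e^{2\pi\pr{\kappa,k_i}})}.
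\end{equation}
In each term $P$ is a polynomial, the product is finite, the $k_i$ are rational vectors, and $k_i\ne0$ for $i\ge1$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Fix $\zeta'\in\R^{r-1}+iy'$. Moving the contour for $\zeta_1$ by $iK$ multiplies the integral over $\zeta_1$ by $e^{2\pi K\kappa_1}$. So that integral is $2\pi i/(1-e^{2\pi K\kappa_1})$ times the sum of the residues in the strip $y_1<{\rm Im}\,\zeta_1<y_1+K$.

The poles have the form $\zeta_1=\pr{\lambda',\zeta'}+ib$, with $\lambda'$ and $b$ rational. Since $y$ is irrational, those in the strip are indexed by a finite set of pairs $(\lambda',b)$ that does not depend on $\zeta'$, and different pairs give different imaginary parts. The residue at such a pole is a finite sum of terms
$$
{\rm const}\cdot\kappa_1^l\,e^{2\pi b\kappa_1}\,\e(-\pr{\kappa'+\kappa_1\lambda',\zeta'})\,\Psi_l(\zeta'),
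$$
where $\Psi_l$ is a Laurent coefficient of $\Psi$ along the polar hyperplane.

Each $\Psi_l$ is admissible on $\C^{r-1}$. It is periodic under a sufficiently divisible lattice. Its poles lie on the intersections with the other hyperplanes. Its decay follows from Cauchy's formula on a small circle in $\zeta_1$. Apply the inductive hypothesis to $\Psi_l$ at $\kappa'+\kappa_1\lambda'$. The map $\kappa\mapsto\kappa'+\kappa_1\lambda'$ is rational and surjective, so the resulting terms again have the form~\eqref{eq:app}.
\end{proof}

\end{document}
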